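\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SOr}{\mathrm{SO}}
\newcommand{\ico}{\mathbf{I}}
\newcommand{\Grr}{G_{\mathrm{rr}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}

\title[Orbifolds that are manifolds]{A short proof of Lange's criterion for an orbifold to be a manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lange's description of the finite orthogonal groups whose orbit space is a topological manifold with boundary. A norm estimate splits off the binary icosahedral factors, and a transfer argument replaces the classification of groups with periodic cohomology. Manifolds with and without boundary are handled by the same induction.
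\end{abstract}

\maketitle

\section{Introduction}

An orbifold is locally modelled on quotients $\R^n/G$ by finite groups $G<\Or_n$. To decide whether its underlying space is a manifold, one therefore has to know which of these quotients are manifolds. Two kinds of groups give examples. An orthogonal map is a \emph{reflection} or a \emph{rotation} if its fixed space has codimension one or two, respectively, and a finite group generated by such maps is a \emph{reflection-rotation group}. Continuing work of Mikha\^ilova \cite{Mi}, and using the classification in \cite{LM}, Lange showed that the quotients by these groups are Euclidean spaces or half-spaces \cite{La16}. The second kind is the \emph{Poincar\'e group} $P$, the binary icosahedral group acting on the quaternions by left multiplication. It contains no rotation, but $\R\times\R^4/P$ is homeomorphic to $\R^5$ by the double suspension theorem.

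Answering a question in \cite{Da}, Lange proved in \cite{La19} that all examples are built from these. We say that $G$ \emph{splits} if there is an orthogonal decomposition $\R^n=V_0\oplus V_1\oplus\dots\oplus V_k$, $k\geq0$, such that
\begin{equation}\label{eq:split}
G=\Grr\times P_1\times\dots\times P_k,
\end{equation}
where $\Grr<\Or(V_0)$ is a reflection-rotation group and, for $i\geq1$, the space $V_i$ is four-dimensional and $P_i<\SOr(V_i)$ is a Poincar\'e group. Boundaries of manifolds are allowed to be empty.

\begin{thmA}[Lange]
For a finite group $G<\Or_n$ the following are equivalent.
\begin{enumerate}
\item The space $\R^n/G$ is a topological manifold with boundary.
\item The group $G$ splits as in \eqref{eq:split}, with $k=0$ if $n\leq4$, and also with $k=0$ if $n=5$ and $\Grr$ contains a reflection.
\end{enumerate}
When they hold, $\R^n/G$ is homeomorphic to $\R_{\geq0}\times\R^{n-1}$ if $G$ contains a reflection, and to $\R^n$ otherwise.
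\end{thmA}

The substance of \cite{La19} is the implication from (1) to (2). Its proof there uses the Suzuki--Zassenhaus classification of groups with periodic cohomology, the homology of $\mathrm{SL}_2(p)$, a case analysis of finite subgroups of $\SOr_4$, spherical comparison geometry together with the distances in the $600$-cell, and doubles of Riemannian orbifolds. We give a proof that needs none of these. It keeps Lange's plan, which is to find a normal subgroup $N$ that splits and to study the action of $G/N$ on $S^{n-1}/N$. There are three steps.

In the \emph{first step} we show that a nontrivial group $Q$ acting freely on a complex with the homology of a sphere has nonzero mod $p$ cohomology in degree one or three, where $p$ is the least prime dividing $|Q|$. This is a weak form of Swan's results on the $p$-period \cite{Sw}, and one application of the double coset formula proves it. It takes the place of the argument of Sjerve \cite{Sj} followed in \cite{La19}. Only dimension four is left, and there we argue directly with pairs of quaternions (Section~\ref{sec:exception}).

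In the \emph{second step} we construct $N$ for an arbitrary finite group $G$ (Section~\ref{sub:splitting}). As in \cite[\S4.2]{La19} we argue by descent on pairs of subspaces. Here the descent is a single inequality, because a Poincar\'e group is generated by elements at distance less than one from the identity. The idea of exploiting such elements goes back to the proofs of Jordan's theorem by Bieberbach and Frobenius (cf.\ \cite{Breu}) and to Blichfeldt's theorem on eigenvalues in primitive groups \cite{Bl}. Reflections are included in $N$ from the start, so the boundary needs no separate treatment.

In the \emph{third step} one induction on $n$ shows that $G=N$ (Section~\ref{sub:induction}). It uses only the vanishing of local homology below the top degree, and so gives the following statement. This contains Lange's characterization of the quotients that are homology manifolds with boundary \cite[Thm.~D]{La15}.

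\begin{thmB}
For a finite group $G<\Or_n$ and $X=\R^n/G$ the following are equivalent.
\begin{enumerate}
\item $H_i(X,X-\{x\};\Z)=0$ for all $x\in X$ and all $i<n$.
\item $G$ splits.
\item $\R^2\times X$ is a topological manifold with boundary.
\end{enumerate}
\end{thmB}

Apart from textbook material we quote three theorems, all of which are also quoted in \cite{La19}: the result of \cite{La16} on reflection-rotation groups, the double suspension theorem and the generalized Poincar\'e conjecture (see Section~\ref{sub:quoted}). They give the implication from (2) to (1) in Theorem~A, which, as in \cite{La19}, is then used in the converse. We do not reprove them. In particular, Theorem~A still depends on the classification \cite{LM} through \cite{La16}.

\section{Preliminaries}

\subsection{Local homology}
Homology has integer coefficients unless others are indicated. Write $H_i(X|x)$ for $H_i(X,X-\{x\})$. For every space $X$ we have
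\begin{equation}\label{eq:shift}
H_{i+1}(\R\times X\,|\,(t,x))\cong H_i(X|x).
\end{equation}
For a finite group $G<\Or_n$, $n\geq1$, the space $\R^n/G$ is the open cone over $S^{n-1}/G$. Hence
\begin{equation}\label{eq:cone}
H_{i+1}(\R^n/G\,|\,0)\cong\widetilde H_i(S^{n-1}/G).
\end{equation}
We call $\R^n/G$ \emph{Cohen--Macaulay} if it satisfies condition (1) of Theorem~B. If $\R^n/G$ is a manifold with boundary, then it has dimension $n$, as one sees at a point with trivial isotropy group, and so it is Cohen--Macaulay.

\begin{lem}\label{lem:local}
Suppose that $\R^n/G$ is Cohen--Macaulay. Then $\widetilde H_i(S^{n-1}/G)=0$ for $i<n-1$, and $x^\perp/G_x$ is Cohen--Macaulay for every $x\in S^{n-1}$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{eq:cone}. For a small open ball $B$ about $x$, the space $B/G_x$ embeds as an open subset of $\R^n/G$. It is homeomorphic to $\R^n/G_x=\R\times(x^\perp/G_x)$, so the second claim follows from \eqref{eq:shift}.
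\end{proof}

We always equip $S^{n-1}$ with a $G$-invariant triangulation in which the stabilizer of a simplex fixes that simplex pointwise. Its quotients by subgroups of $G$ are then finite CW complexes (cf.\ \cite[Ch.~III]{Bre}).

\subsection{Quaternions and Poincar\'e groups}\label{sub:quat}
We identify $\R^4$ with the quaternions $\Ha$ and $S^3$ with the group of unit quaternions. The homomorphism
\[
\varphi\colon S^3\times S^3\to\SOr_4,\qquad \varphi(l,r)x=lxr^{-1},
\]
is onto and has kernel $\{\pm(1,1)\}$. The orientation reversing map $x\mapsto\bar x$ conjugates $\varphi(l,r)$ to $\varphi(r,l)$. A vector $x\neq0$ is fixed by $\varphi(l,r)$ exactly if $l=xrx^{-1}$. Since fixed spaces of orientation preserving maps have even codimension, it follows that
\begin{equation}\label{eq:rot}
\varphi(l,r)\text{ is a rotation}\iff l\text{ and }r\text{ are conjugate in }S^3\text{ and }l\neq\pm1.
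\end{equation}

A finite subgroup of $\SOr_3=S^3/\{\pm1\}$ is either solvable or conjugate to the icosahedral group, which is simple of order $60$. The preimage $\ico<S^3$ of the latter is the \emph{binary icosahedral group}. A subgroup of $S^3$ that maps onto the icosahedral group has even order. It thus contains the only involution $-1$ and equals $\ico$. This has two consequences.
\begin{enumerate}
\item[(a)] Every finite non-solvable subgroup of $S^3$ is conjugate to $\ico$.
\item[(b)] A normal subgroup of $\ico$ containing an element other than $\pm1$ equals $\ico$. In particular, $\ico$ is perfect.
\end{enumerate}

A subgroup $P<\Or_n$ is a \emph{Poincar\'e group with support} $W\subseteq\R^n$ if it fixes $W^\perp$ pointwise and some linear isometry $W\cong\Ha$ identifies it with $\varphi(\ico\times1)$.

\begin{lem}\label{lem:P}
Let $P$ be a Poincar\'e group with support $W$.
\begin{enumerate}
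\item $P$ acts irreducibly on $W$ and freely on $W-\{0\}$.
\item $P$ is generated by elements $g$ of operator norm distance $\|g-1\|<1$ from the identity.
\item An orthogonal map of $W$ that normalizes $P$ preserves the orientation.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Freeness is clear. The real span of $\ico$ is a noncommutative subalgebra of $\Ha$, hence all of $\Ha$. So an invariant subspace is a left ideal.

(2) An icosahedral rotation by $2\pi/5$ lifts to an element $a\in\ico$ with real part $\cos(\pi/5)$. The conjugates $b$ of $a$ generate $\ico$ by (b), and they satisfy $\|\varphi(b,1)-1\|=|b-1|=2\sin(\pi/10)<1$.

(3) An orientation reversing orthogonal map conjugates $\varphi(S^3\times1)$ to $\varphi(1\times S^3)$, and these two groups meet only in $\{\pm1\}$.
\end{proof}

\subsection{Three quoted theorems}\label{sub:quoted}
A \emph{homology $m$-sphere} is a closed topological $m$-manifold with the homology of $S^m$.

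\begin{thm}[\cite{La16}]\label{thm:rr}
Let $G<\Or_n$ be a reflection-rotation group. Then $\R^n/G$ is homeomorphic to $\R_{\geq0}\times\R^{n-1}$ if $G$ contains a reflection, and to $\R^n$ otherwise.
\end{thm}

\begin{thm}[Cannon, Edwards \cite{Ca}]\label{thm:ds}
The double suspension of a homology $m$-sphere is homeomorphic to $S^{m+2}$.
\end{thm}

\begin{thm}[Newman \cite{Ne}]\label{thm:pc}
For $m\geq5$, a simply connected homology $m$-sphere is homeomorphic to $S^m$.
\end{thm}

\section{The exceptional role of dimension four}\label{sec:exception}

This section contains the two statements that will be applied to the group $G/N$. The first covers all dimensions above four, and the second shows where the Poincar\'e group comes from.

\begin{prp}\label{prp:high}
Let $Y$ be a finite CW complex with the homology of $S^m$, $m\geq4$. Let a nontrivial finite group $Q$ act on $Y$, permuting the cells freely. Then $H^d(Y/Q;\F_p)\neq0$ for some prime $p$ and some $d\in\{1,3\}$.
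\end{prp}

\begin{proof}
Let $p$ be the least prime dividing $|Q|$, and let $T$ be a Sylow $p$-subgroup. All cohomology in this proof has coefficients in $\F_p$. By Smith's theorem $\Z/p\times\Z/p$ cannot act freely on $Y$ \cite[Thm.~III.8.1]{Bre}. A $p$-group with no such subgroup is cyclic or generalized quaternion \cite[VI.9.3]{Bro}. So we may view $T$ as a subgroup of the group $S^d$, where $d=1$ or $d=3$.

For each subgroup $U$ of $T$, the spectral sequence of the covering $S^d\to S^d/U$ gives an exact sequence
\[
0\longrightarrow H^d(U)\longrightarrow H^d(S^d/U)\longrightarrow H^d(S^d),
\]
natural in $U$. The spaces $S^d/U$ are closed oriented $d$-manifolds, and a covering between them whose degree is divisible by $p$ induces the zero map on $H^d$. Applied to $S^d\to S^d/T$, this shows that $H^d(T)\cong\F_p$. Applied to $S^d/U\to S^d/T$, it shows that a generator $u\in H^d(T)$ restricts to zero on every proper subgroup $U$.

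Now consider the double coset formula \cite[III.9.5]{Bro}
\[
\res^Q_T\cores^Q_Tu=\sum_{g\in T\backslash Q/T}\cores^T_{T\cap gTg^{-1}}\res^{gTg^{-1}}_{T\cap gTg^{-1}}(gu).
\]
The terms with $g$ outside the normalizer $N_Q(T)$ vanish by the preceding paragraph. The normalizer acts trivially on $H^d(T)\cong\F_p$, because $p-1$ is coprime to $|Q|$. So the sum equals $[N_Q(T):T]\,u\neq0$, and hence $H^d(Q)\neq0$. Since $d<m$, the spectral sequence of $Y\to Y/Q$ gives $H^d(Y/Q)\cong H^d(Q)$.
\end{proof}

\begin{prp}\label{prp:four}
Let $G<\SOr_4$ be finite, and let $N$ be the normal subgroup generated by its rotations. If $Q=G/N$ is perfect and nontrivial, then $G$ is a Poincar\'e group.
\end{prp}

\begin{proof}
Put $\Gamma=\varphi^{-1}(G)$ and $M=\varphi^{-1}(N)$, so that $Q=\Gamma/M$. Let $L$ and $R$ be the projections of $\Gamma$ to the two factors of $S^3\times S^3$, and put
\[
L_0=\Gamma\cap(S^3\times1),\qquad R_0=\Gamma\cap(1\times S^3).
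\]
Since $Q$ is not solvable, one of $L$ and $R$ is not solvable. After conjugating $G$ in $\Or_4$ we may assume by (a) that $L=\ico$.

Suppose that $G$ contains a rotation. By \eqref{eq:rot} and (b), the group $M$ then projects onto $L$. Thus $\Gamma=MR_0$, and $R_0$ maps onto $Q$. In particular $R$ is not solvable, so the same argument with the factors exchanged shows that $L_0$ maps onto $Q$. But $L_0$ and $R_0$ commute, so $Q$ is abelian, a contradiction. Hence $G$ contains no rotation, and $G=Q$ is perfect.

Suppose that $R$ is not solvable. Then $|L|=|R|=120$, and a Sylow $3$-subgroup of $\Gamma$ projects onto a group of order three in each factor. It is not the union of the two kernels, since no group is a union of two proper subgroups. So it contains a pair $(l,r)$ in which both entries have order three. They both have real part $-1/2$ and are therefore conjugate. By \eqref{eq:rot} we obtain a rotation in $G$, which is impossible.

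Thus $R/\{\pm1\}$ is a solvable quotient of the perfect group $G$, and so it is trivial. It follows that $G$ is a non-solvable subgroup of $\varphi(\ico\times1)$. By (a) it is the whole group.
\end{proof}

\section{Which quotients are manifolds?}

We first prove that (2) implies (1) in Theorem~A, along the lines of \cite{La19}. Let $P<\SOr_4$ be a Poincar\'e group. The closed oriented $3$-manifold $\Sigma=S^3/P$ has perfect fundamental group, so it is a homology sphere by Poincar\'e duality. Let $C=\R^4/P$ be its open cone. Recall that the open cone over a join of compact spaces is the product of their open cones.

\begin{lem}\label{lem:absorb}
There are homeomorphisms $\R\times C\cong\R^5$ and $C\times C\cong\R^8$.
\end{lem}

\begin{proof}
The space $\R\times C$ is the open cone over $S^0*\Sigma$, that is, the double suspension of $\Sigma$ with one point removed. So the first claim follows from Theorem~\ref{thm:ds}. The space $C\times C$ is the open cone over $\Sigma*\Sigma$. This join is covered by two open copies of $\Sigma\times C$, so it is a closed $7$-manifold by the first claim. It is simply connected, being a join of path connected spaces, and it has the homology of $S^7$ by the K\"unneth formula. By Theorem~\ref{thm:pc} it is homeomorphic to $S^7$.
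\end{proof}

\begin{proof}[Proof that (2) implies (1) and the last assertion of Theorem A]
We have $\R^n/G\cong(V_0/\Grr)\times C^k$. By Theorem~\ref{thm:rr} the first factor is a half-space or a Euclidean space, according to whether or not $\Grr$ contains a reflection. Every reflection in $G$ lies in $\Grr$, by Lemma~\ref{lem:P}(1). This settles the case $k=0$. If $k\geq2$, then $C^k\cong\R^8\times C^{k-2}\cong\R^{4k}$ by Lemma~\ref{lem:absorb}. If $k=1$, the conditions in (2) say that $V_0/\Grr$ is neither a point nor a half-line. It therefore has a factor $\R$, and we use $\R\times C\cong\R^5$.
\end{proof}

If $G$ splits, then its action on $\R^2\oplus\R^n$, trivial on $\R^2$, satisfies condition (2) of Theorem~A. Thus (2) implies (3) in Theorem~B, and (3) implies (1) by \eqref{eq:shift}. The local homology of an $(n+2)$-manifold with boundary is either zero or $\Z$ in degree $n+2$. So \eqref{eq:shift} and \eqref{eq:cone} also give the following.

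\begin{lem}\label{lem:link}
If $N<\Or_n$ splits, then $S^{n-1}/N$ has the homology of a point or of $S^{n-1}$.\qed
\end{lem}

\subsection{A normal subgroup that splits}\label{sub:splitting}
In this subsection $G<\Or_n$ is any finite group. For a subspace $W\subseteq\R^n$, let $G(W)$ be the group of all elements of $G$ that fix $W^\perp$ pointwise. We call $W$ a \emph{Poincar\'e subspace} of $G$ if $G(W)$ is a Poincar\'e group with support $W$. There are finitely many such subspaces, and $G$ permutes them.

\begin{lem}\label{lem:orth}
Distinct Poincar\'e subspaces of $G$ are orthogonal.
\end{lem}

\begin{proof}
For Poincar\'e subspaces $W$ and $W'$ put
\[
\delta(W,W')=\max\{\dist(w,W')\mid w\in W,\ |w|=1\}.
\]
This number is at most $1$. It is positive if $W\neq W'$, and it equals $1$ if $W\perp W'$. Suppose that the lemma fails, and choose a pair of distinct, non-orthogonal Poincar\'e subspaces $W,W'$ for which $\delta(W,W')$ is minimal.

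Let $g\in G(W)$ satisfy $\|g-1\|<1$. For a unit vector $v\in W'$ we have $gv-v\in W$, and therefore
\[
\dist(gv,W')=\dist(gv-v,W')\leq\|g-1\|\,\delta(W,W').
\]
Hence $\delta(gW',W')<\delta(W,W')\leq1$. In particular $gW'$ is not orthogonal to $W'$, so minimality forces $gW'=W'$. By Lemma~\ref{lem:P}(2), all of $G(W)$ preserves $W'$.

Choose $v\in W'$ not orthogonal to $W$, and $g\neq1$ in $G(W)$. By Lemma~\ref{lem:P}(1), the vector $gv-v\in W\cap W'$ is nonzero. Since $W\cap W'$ is $G(W)$-invariant, irreducibility gives $W\subseteq W'$. Both spaces have dimension four, so $W=W'$, a contradiction.
\end{proof}

\begin{lem}\label{lem:fix}
Every reflection or rotation $s\in G$ fixes every Poincar\'e subspace $W$ of $G$ pointwise.
\end{lem}

\begin{proof}
Since $\dim W=4$, the map $s$ fixes a nonzero vector of $W$. So $sW$ is not orthogonal to $W$, and $sW=W$ by Lemma~\ref{lem:orth}. Thus $s$ normalizes $G(W)$, and $s|_W$ preserves the orientation by Lemma~\ref{lem:P}(3). Suppose that $s|_W\neq1$. Then $s-1$ has rank at least two on $W$. Its total rank is at most two, so it vanishes on $W^\perp$. Hence $s$ is a nontrivial element of $G(W)$ with a nonzero fixed vector in $W$, contrary to Lemma~\ref{lem:P}(1).
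\end{proof}

\begin{rem}
A side remark in \cite[\S4.4]{La19} states that a Poincar\'e group is normalized by reflections of $\R^4$. By Lemma~\ref{lem:P}(3) this is not so. The remark does not affect the proof given there, but the case that is excluded there by a topological argument never arises.
\end{rem}

\begin{prp}\label{prp:N}
Let $N$ be generated by the reflections and rotations in $G$ and by the groups $G(W)$, where $W$ runs through the Poincar\'e subspaces of $G$. Then $N$ is normal in $G$, and $N$ splits.
\end{prp}

\begin{proof}
The generating set is invariant under conjugation. The Poincar\'e subspaces $V_1,\dots,V_k$ are pairwise orthogonal by Lemma~\ref{lem:orth}. Let $V_0$ be the orthogonal complement of their sum. By Lemma~\ref{lem:fix}, the reflections and rotations of $G$ generate a subgroup $\Grr$ of $\Or(V_0)$. Hence $N=\Grr\times G(V_1)\times\dots\times G(V_k)$.
\end{proof}

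\subsection{The induction}\label{sub:induction}

\begin{proof}[Proof of Theorem B]
It remains to show that $G$ splits if $\R^n/G$ is Cohen--Macaulay. We use induction on $n$. For $n\leq2$ every nontrivial element of $\Or_n$ is a reflection or a rotation. So let $n\geq3$, and let $N$ be the group from Proposition~\ref{prp:N}. We have to show that $Q=G/N$ is trivial.

We claim that $G_x\subseteq N$ for every $x\in S^{n-1}$. By Lemma~\ref{lem:local} and induction, the group $G_x<\Or(x^\perp)$ splits. Its reflections and rotations are also reflections and rotations of $\R^n$, so they lie in $N$. Let $P$ be one of its Poincar\'e factors, with support $W\subseteq x^\perp$. The group $G(W)$ fixes $x$, so it lies in $G_x$, and the splitting of $G_x$ shows that $G(W)=P$. Thus $W$ is a Poincar\'e subspace of $G$, and $P\subseteq N$. This proves the claim.

It follows that $Q$ acts freely on $Y=S^{n-1}/N$ and on its set of cells. Indeed, if $gx=hx$ with $g\in G$ and $h\in N$, then $h^{-1}g\in G_x\subseteq N$. The quotient $Y/Q=S^{n-1}/G$ satisfies
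\begin{equation}\label{eq:vanish}
H_i(Y/Q)=0\qquad\text{for }0<i<n-1
\end{equation}
by Lemma~\ref{lem:local}. Since $Y$ is connected, $Q$ is a quotient of $\pi_1(Y/Q)$, and so $Q$ is perfect.

Suppose that $Q$ is nontrivial. Then $|Q|>2$. The Euler characteristic of $Y$ is divisible by $|Q|$, and it equals $0$, $1$ or $2$ by Lemma~\ref{lem:link}. Hence it is $0$. This means that $Y$ has the homology of $S^{n-1}$ and that $n$ is even. If $n\geq6$, then Proposition~\ref{prp:high} contradicts \eqref{eq:vanish}, by the universal coefficient theorem.

So $n=4$. Since $H_3(S^3;\Q)^N\cong H_3(Y;\Q)\neq0$, we have $N<\SOr_4$. As $Q$ has no quotient of order two, also $G<\SOr_4$. The group $G$ has no Poincar\'e subspace, since such a subspace would be $\R^4$ and we would have $G=G(\R^4)\subseteq N$. Thus $N$ is generated by the rotations in $G$. By Proposition~\ref{prp:four}, $G$ is a Poincar\'e group. But then $\R^4$ is a Poincar\'e subspace of $G$, a contradiction.
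\end{proof}

\begin{proof}[Proof that (1) implies (2) in Theorem A]
If $\R^n/G$ is a manifold with boundary, then it is Cohen--Macaulay, and $G$ splits by Theorem~B. The splittings excluded in (2) have quotients $C$ and $\R_{\geq0}\times C$. We check that neither is a manifold with boundary.

The vertex $0$ of $C$ has nonzero local homology by \eqref{eq:cone}. If $C$ were a manifold with boundary, the vertex would thus have an open neighborhood $U\cong\R^4$. Choose a conical neighborhood $C'\subseteq U$ of the vertex. The inclusion $C'-\{0\}\to C-\{0\}$ is a homotopy equivalence, and it factors through the simply connected space $U-\{0\}$. This is impossible, since $\pi_1(C-\{0\})\cong P$.

The local homology of $\R_{\geq0}\times C$ vanishes at the points of $\{0\}\times C$, and all other points have Euclidean neighborhoods by Lemma~\ref{lem:absorb}. If $\R_{\geq0}\times C$ were a manifold with boundary, its boundary would therefore be $\{0\}\times C$. We have just seen that this is not a manifold.
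\end{proof}

\end{document}
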